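# On well distributed multiples of the powers of a rational number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>q\ge 2$ be coprime integers. We show that there are real numbers $\xi$ for which the sequence $(\xi (p/q)^n)_{n\ge0}$ is well distributed modulo $1$, and that they form a set of Hausdorff dimension $1$ in every interval. This applies in particular to $(\xi(3/2)^n)_{n\ge 0}$. No such $\xi$ exists when $q=1$.

*Mathematics Subject Classification:* 11K06, 11J71, 28A80.

## 1. Introduction

We write $\|x\|$ for the distance from a real number $x$ to $\mathbb Z$. Following Hlawka [4] and Petersen [11], a real sequence $(x_n)$ is called *well distributed* modulo $1$ if, for every interval $I\subset\mathbb R/\mathbb Z$,
$$\frac1N\,\#\{t\le n<t+N : x_n \bmod 1\in I\}\longrightarrow |I| \qquad (N\to\infty)$$
uniformly in $t$. Weyl's sequences $(n^k\theta)$, with $\theta$ irrational, have this property.

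Geometric progressions behave differently. For fixed $\alpha>1$, the sequence $(\xi\alpha^n)$ is uniformly distributed for almost every $\xi$. The classical results on well distribution, due to Dowidar and Petersen [1] and to Murdoch [9], are negative; see also Section 5 of Chapter 1 of [8].

**Theorem DP.** *If $p\ge2$ is an integer, there is no real $\xi$ for which $(\xi p^n)$ is well distributed modulo $1$.*

**Theorem M.** *If $p/q>1$ is rational, then $(\xi(p/q)^n)$ fails to be well distributed modulo $1$ for almost every $\xi$.*

Can $(\xi(p/q)^n)$ be well distributed for even one $\xi$, when $q\ge 2$? The problem goes back to the 1958 paper of Keogh, Lawton and Petersen [7]. To our recollection, a negative answer is asserted there, with a proof later found to be defective. As far as we know, the problem has not been settled for any non-integral $p/q$.

The reason behind Theorem DP is that a term very close to an integer is followed by many terms close to integers. For $q\ge2$ one only learns that the next $N$ terms are close to multiples of $q^{-N}$, which is no obstruction.

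The aim of this paper is to answer the question affirmatively for every non-integral rational number greater than $1$.

## 2. Main results

**Theorem 1.** *Let $p>q\ge2$ be coprime integers. The set of real numbers $\xi$ such that $(\xi(p/q)^n)_{n\ge0}$ is well distributed modulo $1$ has Hausdorff dimension $1$ in every non-empty open interval.*

Thus, for a rational $\alpha>1$, some sequence $(\xi\alpha^n)$ is well distributed if and only if $\alpha$ is not an integer.

We have to exclude every badly distributed block of length $N_1$, then of length $N_2$, and so on. A local lemma argument in the style of Peres and Schlag [10] can exclude one such family. But doing so may bias the distribution of the remaining sequences, and any bias is fatal at a later stage. We therefore remove the bad blocks while keeping the distribution of each single term *exactly* uniform. This is done on long finite blocks, with the integer part of $\xi$ chosen at random. The next two results allow us to pass to a prescribed integer part.

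In both statements, $P>Q\ge2$ are coprime integers, $\beta=P/Q$, and $\mathbb Z_Q=\varprojlim \mathbb Z/Q^n\mathbb Z$.

**Theorem 2.** *Let $\mathcal D$ be a set of more than $Q$ integers, pairwise incongruent modulo $P$. Let $S_0,S_1,\dots$ be independent and uniformly distributed in $\mathcal D$. Then the law of $\sum_{k\ge0}S_k\beta^{-k}$ in $\mathbb Z_Q$ is absolutely continuous with respect to Haar measure.*

**Theorem 3.** *Let $Q_*$ be the smallest prime power in the prime factorization of $Q$. Let $\mathcal D\subset\{0,\dots,P-Q\}$ have at least $\kappa$ elements in every class modulo $Q$, where*
$$\frac{\log\kappa}{\log\beta}>1-\frac{\log Q_*}{\log Q}.$$
*Consider the Markov chain $A_{t+1}=(PA_t+S_t)/Q$ on $\mathbb Z_Q$, where $S_t$ is chosen uniformly among the elements of $\mathcal D$ congruent to $-PA_t$ modulo $Q$. Its only stationary probability measure is Haar measure.*

Theorem 2 is a non-archimedean counterpart of the absolute continuity of Bernoulli convolutions with rational or algebraic parameter, treated in the recent preprints [15, 16]. Sums of Fourier products are also estimated in [16] by means of Theorem S below, and we claim no priority for that scheme. No result of these preprints is used here. The idea of combining full dimension with Fourier decay is Shmerkin's [12], and our handling of entropy under convolution is modelled on Hochman [5] and Varjú [14]. Theorem 3 is in the spirit of Host [6] and of [5].

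Our proof gives no rate of convergence, and it relies on the rationality of the ratio.

**Question.** *For which irrational $\alpha>1$ is some sequence $(\xi\alpha^n)$ well distributed modulo $1$?*

We use two deep results. The first is a special case of Theorem 1.11 and Lemma 1.7 of Shmerkin [13].

**Theorem S.** *Let $0<\lambda<1$. Let $S_0,S_1,\dots$ be independent copies of a real random variable taking finitely many values, each with probability at most $\lambda$. Assume that, for some $c>0$ and all $n$, different strings of length $n$ give values of $\sum_{k<n}S_k\lambda^k$ at distance at least $c^n$. Then, for every $\varepsilon>0$, the law of $\sum_{k\ge 0} S_k\lambda^k$ gives mass $O_\varepsilon(|I|^{1-\varepsilon})$ to every interval $I$ of length at most $1$.*

The second is a consequence of the Subspace Theorem. It is the rational case of Theorem 2 of Evertse [2].

**Theorem E.** *Fix a finite set of primes, and let $|x|^*$ be the largest divisor of $x$ divisible by none of them. Given $m\ge1$ and $\varepsilon>0$, there is $c>0$ such that*
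$$|x_1+\dots+x_m|\,\prod_{j=1}^m|x_j|^*\ \ge\ c\,\max_j|x_j|^{1-\varepsilon}$$
*for all integers $x_1,\dots,x_m$ with no vanishing non-empty subsum.*

Below, $H$ is Shannon entropy and $\langle F\rangle$ is the mean value of a periodic function $F$. If $F$ has period $Q$, we put
$$F_n(x)=\prod_{k=0}^{n-1}F(x\beta^k),$$
which has period $Q^n$.

## 3. Proof of Theorem 1

In this section we assume Theorems 2 and 3. Their proofs use nothing from it except Lemma 1.

Put $\alpha=p/q$ and
$$\Delta_N(x)=\sup_f\Bigl|\frac1N\sum_{n=0}^{N-1}f(x\alpha^n)-\int_0^1 f\Bigr|,$$
where $f$ runs through the real $1$-Lipschitz functions of period $1$. The sequence $(\xi\alpha^n)$ is well distributed as soon as $\sup_t\Delta_N(\xi\alpha^t)$ tends to $0$. The function $\Delta_N$ has period $q^N$, is at most $1/2$, and satisfies
$$(N+N')\Delta_{N+N'}(x)\le N\Delta_N(x)+N'\Delta_{N'}(x\alpha^N),\tag{3.1}$$
$$|\Delta_N(x)-\Delta_N(x')|\le\frac{\alpha^N|x-x'|}{(\alpha-1)N}.\tag{3.2}$$

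*1. Sums over integer translates.*

**Lemma 1.** *Let $P>Q\ge2$ be coprime, and let $F$ be positive, continuous and of period $Q$. If $\Gamma>\max F$ and $\Gamma>Q\limsup_n\langle F_n\rangle^{1/n}$, then*
$$\sup_{x\in\mathbb R}\ \sum_{b=0}^{Q^n-1}F_n(x+b)=O(\Gamma^n).$$

*Proof.* Choose $\Gamma_1<\Gamma$ satisfying the same two inequalities. Let $M$ be large, and put $P_1=P^M$, $Q_1=Q^M$ and $\beta_1=\beta^M\ge2$.

For an integer $a$, let $f(a)$ be the maximum of $F_M$ on $\beta_1^{-1}[a,a+2]$. It depends only on $a$ modulo $P_1$. By uniform continuity of $\log F$, the oscillation of $\log F_M$ on this interval is $o(M)$. Hence, for $M$ large,
$$f(a)\le\Gamma_1^M,\qquad \sum_{a\bmod P_1}f(a)\le e^{o(M)}P_1\langle F_M\rangle\le\beta_1\Gamma_1^M .$$
Since $P_1\ge\beta_1$, there is a probability vector $\pi$ on $\{0,\dots,P_1-1\}$ such that
$$f(a)/(\beta_1\Gamma_1^M)\le\pi(S)\le1/\beta_1\qquad\text{whenever } S\equiv Q_1a \pmod{P_1}.$$
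The digits are distinct modulo $P_1$. So different strings of length $n$ give different values of $\sum_{k<n} S_k\beta_1^{-k}$, and these lie in $P_1^{-n}\mathbb Z$. Thus Theorem S applies to $\pi$ with $\lambda=1/\beta_1$.

For $z=x+b$ with $0\le b<Q_1^n$, put $a_n=\lfloor z\beta_1^n\rfloor$ and, for $k<n$,
$$a_k=\lfloor a_{k+1}/\beta_1\rfloor,\qquad S_k=Q_1a_{k+1}-P_1a_k\in[0,P_1).$$
Then $0\le z\beta_1^k-a_k\le2$, so that
$$F_{Mn}(z)\le\prod_{k<n}f(a_{k+1})\le(\beta_1\Gamma_1^M)^n\prod_{k<n}\pi(S_k).$$
Moreover,
$$\sum_{k<n}S_k\beta_1^{-k}=P_1(a_n\beta_1^{-n}-a_0)=P_1(z-a_0)+O(\beta_1^{-n}).$$
The first equality shows that the string determines $a_n$ modulo $P_1^n$, and hence $b$. For fixed $x$, the number $z-a_0$ takes at most three values. By Theorem S, the strings that occur have total probability $O(\beta_1^{-n(1-\varepsilon)})$.

Hence $\sum_bF_{Mn}(x+b)=O(\Gamma_1^{Mn}\beta^{\varepsilon Mn})$. Taking $\varepsilon$ small proves the lemma for indices divisible by $M$. Passing to the other indices costs a bounded factor. ∎

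*2. Balanced weights.*

A *balanced weight of order $N$* is a non-negative Lipschitz function $W$ of period $q^N$ such that
$$\langle W(x)f(x\alpha^l)\rangle=\int_0^1f\qquad(0\le l\le N)$$
for every continuous $f$ of period $1$. The constant $1$ is an example.

Fix such a weight, with $\max W<q^N$. In this step and the next, $P=p^N$ and $Q=q^N$. The cases $l=0$ and $l=N$ give
$$\frac1Q\sum_{b\bmod Q}W(x+b)=1,\qquad\frac1P\sum_{b\bmod P}W(x+b/\beta)=1.\tag{3.3}$$
For $x\in\mathbb R/Q^n\mathbb Z$ and $0\le k\le n$, put $Y_k=x\beta^k\bmod1$. The fibres of $(Y_i,\dots,Y_j)$ are the cosets of the finite group $\Lambda_{ij}=Q^jP^{-i}\mathbb Z/Q^n\mathbb Z$. Define
$$E_{ij}\phi(x)=\frac1{|\Lambda_{ij}|}\sum_{u\in \Lambda_{ij}}\phi(x+u)\prod_{\substack{0\le k<n\\ k\notin[i,j)}}W((x+u)\beta^k).$$

The group $\Lambda_{ij}$ is the direct sum of $Q^j\mathbb Z/Q^n\mathbb Z$ and $Q^nP^{-i}\mathbb Z/Q^n\mathbb Z$. The first summand fixes $x\beta^k$ modulo $Q$ for $k<j$, and the second does so for $i\le k<n$. Using (3.3), we can sum out the factors one at a time from either end. This gives the following facts.

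- We have $E_{ij}1=1$, and $W_n$ is a probability density on $\mathbb R/Q^n\mathbb Z$.
- Under this density, $(Y_k)$ is a Markov chain, and $E_{ij}$ is an everywhere defined version of the conditional expectation given $Y_i,\dots,Y_j$.
- For $k<n$, the variable $x\beta^k\bmod Q$ has density $W$. Hence $W_n$ is balanced of order $nN$.

**Lemma 2.** *The functions $E_{00}\Delta_{nN}$ and $E_{nn}\Delta_{nN}$ tend to $0$ uniformly as $n\to\infty$.*

*Proof.* The $1$-Lipschitz functions form a compact set modulo constants. So it suffices to fix a real Lipschitz function $G$ of period $Q$ with $\langle WG\rangle=0$, and $\delta>0$, and to show that the event
$$\sum_{k<n}G(x\beta^k)>\delta n\tag{3.4}$$
has uniformly small probability given $Y_n$, and also given $Y_0$.

Put $\mathcal Lg(y)=P^{-1}\sum_{b\bmod P}(Wg)((y+b)/\beta)$. This operator fixes constants, preserves the integral of functions of period $1$, and satisfies the Doeblin–Fortet inequality
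$$\mathrm{Lip}(\mathcal Lg)\le\beta^{-1}\mathrm{Lip}(g)+C\|g\|_\infty.\tag{3.5}$$
Let $g$ be real and Lipschitz with $\mathcal Lg=g$. Then $\mathcal L(g^2)\ge g^2$, and both sides have the same integral, so they are equal. It follows that $e^{itg}$ is also fixed by $\mathcal L$ for every real $t$. By (3.5), $|t|\,\mathrm{Lip}(g)$ is bounded, so $g$ is constant.

By (3.5) and the Arzelà–Ascoli theorem, $M^{-1}\sum_{k=1}^M\mathcal L^kG$ therefore tends uniformly to $0$. Fix $M$ such that it is everywhere less than $\delta/4$. The function $\sum_{k=1}^M\mathcal L^kG$ is the expectation of $\sum_{k<M}G(x\beta^k)$ given $Y_M$. So we can choose first $t>0$ and then $\eta>0$ so small that $F=(W+\eta)e^{tG}$ satisfies $\max F<Q$ and
$$P^{-M}\sum_{b\bmod P^M}F_M((y+b)\beta^{-M})\le e^{t\delta M/2}\qquad\text{for all } y.$$
Iterating, we get $P^{-n}\sum_{b\bmod P^n}F_n((y+b)\beta^{-n})=O(e^{t\delta n/2})$. By Markov's inequality, (3.4) has probability $O(e^{-t\delta n/2})$ given $Y_n$.

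Integrating over $y$ gives $\langle F_n\rangle=O(e^{t\delta n/2})$. Lemma 1, with $\Gamma=Qe^{3t\delta/4}$, now shows that (3.4) has probability $O(e^{-t\delta n/4})$ given $Y_0$. ∎

*3. Removing the bad blocks without bias.*

**Lemma 3.** *Let $W$ be as above, let $\varepsilon>0$, and let $K\ge2/\varepsilon$ be an integer. For every sufficiently large multiple $n$ of $K$, there is a balanced weight $W'\le2W_n$ of order $nN$ which vanishes wherever $\Delta_{nN}\ge\varepsilon$.*

*Proof.* Write $n=Km$. Let $\chi$ be a Lipschitz function of period $Q^n$, with values in $[0,1]$, equal to $1$ where $\Delta_{nN}\ge\varepsilon$ and to $0$ where $\Delta_{nN}\le\varepsilon/2$. If $0\le j-i\le m$, then (3.1) gives
$$\Delta_{nN}(x)\le\frac in\Delta_{iN}(x)+\frac\varepsilon4+\frac{n-j}n\Delta_{(n-j)N}(x\beta^j).$$
By Lemma 2, applying $E_{ij}$ to the first or last term gives $o(1)$, uniformly in $x,i,j$. Hence $E_{ij}\chi\le1/(8K)$ everywhere, for $n$ large. Put
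$$\Pi=\sum_{i=1}^{K}E_{(i-1)m,\,im}-\sum_{i=1}^{K-1}E_{im,\,im}.$$

Let $E=E_{(j-1)m,\,jm}$ with $1\le j\le K$. By the Markov property, almost everywhere,
$$E\,E_{(i-1)m,\,im}=\begin{cases}E\,E_{im,\,im}&\text{if } i<j,\\ E\,E_{(i-1)m,\,(i-1)m}&\text{if } i>j.\end{cases}$$
These $K-1$ terms cancel the second sum, so $E\Pi=E$.

The operator $T\psi=\Pi(\chi\psi)$ satisfies
$$\|T\psi\|_\infty\le\tfrac14\|\psi\|_\infty,\qquad\mathrm{Lip}(T\psi)\le\tfrac14\mathrm{Lip}(\psi)+C_n\|\psi\|_\infty,$$
since each $E_{ij}$ is an average of translates with Lipschitz weights. Therefore $\psi=\sum_{l\ge1}T^l1$ is Lipschitz and $\|\psi\|_\infty\le1/3$. With $\phi=\chi(1+\psi)$ we have $\psi=\Pi\phi$. The function
$$w=(1-\chi)(1+\psi)=1-\phi+\Pi\phi$$
lies between $0$ and $2$, and $Ew=1$ for each of the $K$ operators $E$ above.

If $(j-1)mN\le l\le jmN$, then $x\alpha^l\bmod1$ is a function of $Y_{(j-1)m},\dots,Y_{jm}$. Its law is therefore the same under $wW_n$ as under $W_n$. We take $W'=wW_n$. ∎

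*4. The induction hypothesis.*

Fix real numbers $\kappa$ and $\gamma$ with
$$1<\kappa<\alpha,\qquad\frac{\log\kappa}{\log\alpha}>1-\frac{\log2}{\log q},\qquad1<\gamma<\min(q,\alpha/\kappa).$$
When $P=p^N$ and $Q=q^N$, we have $Q_*\ge2^N$. So Theorem 3 applies to every $\mathcal D\subset\{0,\dots,P-Q\}$ with at least $\kappa^N$ elements in each class modulo $Q$.

We shall construct integers $N_0\mid N_1\mid N_2\mid\cdots$ with $N_i\ge i/(\alpha-1)$. For a multiple $N$ of $N_r$ and $t\in\{1,2\}$, put
$$\mathcal R_r(N,t)=\{x:\ \Delta_{N_i}(x\alpha^{jN_i})\le t/i\ \text{ for } 1\le i\le r,\ 0\le j<N/N_i\}.$$
This set has period $q^N$. By (3.2), every point within $\alpha^{-N}$ of $\mathcal R_r(N,1)$ lies in $\mathcal R_r(N,2)$.

An integer $a'$ is an *$(r,N)$-child* of an integer $a$ if
$$\alpha^{-N}[a',a'+1]\subset[a,a+1]\cap\mathcal R_r(N,2).$$
We call the left-hand side the interval of the child. The relation depends only on the *digit* $S=q^Na'-p^Na$, which then lies in $[0,p^N-q^N]$. Let $\mathcal D_r(N)$ be the set of these digits. An $(r,N')$-child of an $(r,N)$-child of $a$ is an $(r,N+N')$-child of $a$, and it determines the intermediate integer.

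We require the following two properties.

$(\mathrm i_r)$ There is a balanced weight $W$ of order $N_r$, with $\max W<\gamma^{N_r}$, which vanishes outside $\mathcal R_r(N_r,1)$.

$(\mathrm{ii}_r)$ Every integer has at least $2\kappa^{N_r}$ $(r,N_r)$-children.

For $r=0$, take $W=1$ and $N_0$ such that $\alpha^{N_0}-2\ge2\kappa^{N_0}$.

*5. From $r$ to $r+1$.*

Assume $(\mathrm i_r)$ and $(\mathrm{ii}_r)$. Put $\varepsilon=1/(r+1)$ and $\delta=\varepsilon/4$. By $(\mathrm{ii}_r)$, for every multiple $N$ of $N_r$, each integer has at least $2\kappa^N$ $(r,N)$-children.

*(a) Many digits have small discrepancy.* Let $M=nN_r$ be large. The density $W_n$ is at most $\gamma^M$ and vanishes outside $\mathcal R_r(M,1)$. By Lemma 2, it gives probability at least $1/2$ to $\{\Delta_M\le\delta\}$.

Hence $\mathcal R_r(M,1)\cap\{\Delta_M\le\delta\}$ meets at least $(p/\gamma)^M/2$ of the $p^M$ intervals $\alpha^{-M}[a',a'+1]$ in a period. At most $q^M$ of these have an integer in their interior. Since $p/\gamma>\kappa q$, we can fix $M$ and a set $\mathcal E\subset\mathcal D_r(M)$ such that
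$$|\mathcal E|>(\kappa q)^M$$
and $\Delta_M\le2\delta$ on the interval of every child with digit in $\mathcal E$.

*(b) Most integers can use them.* Let $P=p^M$ and $Q=q^M$. Call $(S_0,\dots,S_{n-1})$ *admissible* from $a_0\in\mathbb Z_q$ if all the numbers $a_{k+1}=(Pa_k+S_k)/Q$ lie in $\mathbb Z_q$. This means that
$$\sum_{k<n}S_k\beta^{-k}\equiv-Pa_0\pmod{Q^n}.$$
By Theorem 2 and martingale convergence, there is a set $\Omega\subset\mathbb Z_q$ of positive Haar measure with the following property. For $a\in\Omega$ and all large $n$, at least $c(a)(|\mathcal E|/Q)^n$ strings of $\mathcal E^n$ are admissible from $a$, where $c(a)>0$.

By Theorem 3, Haar measure is ergodic for the chain with digit set $\mathcal D_r(M)$. So almost every $a$ is led into $\Omega$ by some finite admissible string of these digits.

Consequently, for almost every $a$ and all large $n$, at least $2\kappa^{nM}$ strings of $\mathcal D_r(M)^n$ are admissible from $a$ and have at most $\delta n$ entries outside $\mathcal E$. For a given $n$, this property depends only on $a$ modulo $Q^n$. Fix $L=nM$ such that it fails for a proportion at most $\delta$ of the classes modulo $q^L$, and call those classes exceptional.

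By (3.1), an integer in a non-exceptional class has at least $2\kappa^L$ $(r,L)$-children on whose intervals $\Delta_L\le3\delta$. Let $\mathcal D\subset\mathcal D_r(L)$ consist of the digits of these children, together with the digits of all $(r,L)$-children of integers in exceptional classes.

*(c) All integers can use them.* Apply Theorem 3 to $\mathcal D$, with $P=p^L$ and $Q=q^L$. The transition kernel is continuous, the state space is compact, and the stationary measure is unique. So the Cesàro averages of the laws of $A_t$ converge weakly to Haar measure, uniformly in $A_0$.

Start from any integer $a$, and let $N=nL$ be large, independently of $a$. The expected proportion of exceptional classes among $A_0,\dots,A_{n-1}$ is at most $2\delta$. The integer $A_n$ is an $(r,N)$-child of $a$. By (3.1), the maximum of $\Delta_N$ on its interval has expectation at most $4\delta=\varepsilon$, so it is at most $2\varepsilon$ with probability at least $1/2$.

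Each value of $A_n$ has probability at most $(2\kappa^L)^{-n}$. Therefore $a$ has at least $2^{n-1}\kappa^N\ge 2\kappa^N$ $(r,N)$-children on whose intervals $\Delta_N\le2\varepsilon$.

Now let $K=2(r+1)$, and take for $N_{r+1}$ a large common multiple of $L$ and $KN_r$. Part (c) gives $(\mathrm{ii}_{r+1})$. Lemma 3 gives $(\mathrm i_{r+1})$, because $2(\max W)^n<\gamma^{nN_r}$ for large $n$.

*6. The Cantor set.*

Multiplying $\xi$ by a power of $\alpha$ does not affect well distribution. So it suffices to work in $[a_0,a_0+1]$, for an arbitrary integer $a_0$.

Let $r(k)$ be non-decreasing and tend to infinity. Put $t_0=0$ and $t_{k+1}=t_k+N_{r(k)}$, and let $r(k)$ grow so slowly that $t_{k+1}/t_k\to1$. Choose $a_{k+1}$ uniformly among the $(r(k),N_{r(k)})$-children of $a_k$. The intervals $\alpha^{-t_k}[a_k,a_k+1]$ are nested and shrink to a random point $\xi$.

The possible intervals of rank $k$ have disjoint interiors, and each is chosen with probability at most $\kappa^{-t_k}$. By the mass distribution principle [3, Chapter 4], the set of possible values of $\xi$ has dimension at least $\log\kappa/\log\alpha$.

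Every such $\xi$ satisfies $\xi\alpha^{t_k}\in\mathcal R_{r(k)}(N_{r(k)},2)$ for all $k$. Hence, for fixed $i$, the integers beyond some point are tiled by blocks $[t,t+N_i)$ with $\Delta_{N_i}(\xi\alpha^t)\le2/i$. By (3.1),
$$\limsup_{N\to\infty}\ \sup_{t\ge0}\Delta_N(\xi\alpha^t)\le2/i .$$
This holds for every $i$, so $(\xi\alpha^n)$ is well distributed. Letting $\kappa$ tend to $\alpha$ finishes the proof. ∎

## 4. Proof of Theorem 2

*1. Reduction to a sum of products.*

An injective affine map of $\mathbb Z_Q$ with integer slope preserves absolute continuity. So we may assume that the differences of elements of $\mathcal D$ generate $\mathbb Z$. Then
$$V(x)=\Bigl|\frac1{|\mathcal D|}\sum_{S\in\mathcal D}e^{2\pi iSx}\Bigr|^2$$
is less than $1$ outside $\mathbb Z$. By Parseval's formula, the density of our measure modulo $Q^n$ has squared $L^2$ norm
$$Z_n=\sum_{b=0}^{Q^n-1}\prod_{k=1}^nV(b\beta^k).$$
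The multiples of $Q$ contribute $Z_{n-1}$. Let $Z_n^*$ be the contribution of the other $b$. It suffices to show that $\sum_n Z_n^*$ converges.

Choose $0<\eta<1$ such that $U=(1-\eta)V+\eta$ has mean at most $1/Q$. This is possible because $\langle V\rangle=1/|\mathcal D|$. Put $\varphi=-\log U$, a smooth function of period $1$ with $\varphi(0)=0$.

Suppose that $\sum_k d_k\beta^k=0$ with $d_k\in\mathcal D-\mathcal D$. The first non-zero $d_k$ would be divisible by $P$, so all the $d_k$ vanish. Hence $\prod_{k=1}^LU(x\beta^k)$ has mean $\langle U\rangle^L$. Lemma 1, applied to $F(x)=U(\beta x)$ and any $\Gamma>1$, gives a positive function $\rho(L)=o(L)$ such that
$$\sup_x\sum_{b=0}^{Q^L-1}\prod_{k=1}^LU((x+b)\beta^k)\le e^{\rho(L)}.\tag{4.1}$$

*2. Superposition.*

Let $X$ be a random variable with finitely many values in $\mathbb Z[1/Q]$. For $k\ge1$, the class of $X\beta^k$ modulo $1$ determines that of $X\beta^{k-1}$. Put
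$$h_X(k)=H(X\beta^k\bmod1\mid X\beta^{k-1}\bmod1)\in[0,\log Q],$$
$$f_X(k)=h_X(k)-\mathbb E\,\varphi(X\beta^k),\qquad\sigma_X(k)=\mathbf 1_{h_X(k)>0}+\mathbb E\,\|X\beta^k\|.$$
Condition on $X\beta^a\bmod1$, and use (4.1) and Jensen's inequality. This gives
$$\sum_{k=a+1}^{a+L}f_X(k)\le\rho(L)\qquad(a\ge0).\tag{4.2}$$

**Lemma 4.** *For every $\delta>0$ there is $C_\delta$ such that, for all $X$ and $n$,*
$$\sum_{k=1}^nf_X(k)\le\delta\sum_{k=1}^n\sigma_X(k)+C_\delta.$$

*Proof.* Let $X_1,\dots,X_r$ be independent copies of $X$, let $s_1,\dots,s_r\in\{0,\dots,L-1\}$, and put $Y=\sum_i\beta^{s_i}X_i$. Conditioning on all copies but one shows that $h_Y(k)\ge\max_ih_X(k+s_i)$. We also have
$$\max_i h_i\ge\sum_ih_i-\sum_{i<j}\min(h_i,h_j),\qquad|\varphi(u+v)-\varphi(u)-\varphi(v)|\le C\|u\|\,\|v\|,$$
the first for any non-negative numbers $h_i$. Therefore
$$f_Y(k)\ge\sum_if_X(k+s_i)-C\sum_{i<j}\sigma_X(k+s_i)\,\sigma_X(k+s_j).$$

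Put $\mathcal M_a=\sum_{k=a+1}^{a+2L}\sigma_X(k)$. Apply (4.2) to $Y$, average over all choices of the $s_i$, and divide by $r$. We get
$$\frac1L\sum_{k=a+1}^{a+L}\sum_{s=0}^{L-1}f_X(k+s)\le\frac{\rho(L)}r+C(r-1)\frac{\mathcal M_a^2}L .$$
If $\mathcal M_a=0$, the left side vanishes. Otherwise, take $r=\lceil\sqrt{L\rho(L)}/\mathcal M_a\rceil$. In both cases the left side is at most $(1+C)\mathcal M_a\sqrt{\rho(L)/L}$.

Sum over the multiples $a\ge0$ of $L$ with $a+2L\le n$. Since $f_X$ is uniformly bounded, the left sides add up to $\sum_{k=1}^nf_X(k)+O(L)$. Each $\sigma_X(k)$ is counted at most twice on the right. A large value of $L$ gives the lemma. ∎

*3. Powers that are far from the integers.*

For an integer $b$ and $t>0$, put
$$T_t(b)=\{k\ge0:\ \max(\|b\beta^k\|,\|b\beta^{k+1}\|)\ge t\}.$$
Let $\tau=1/(4P)$, and fix an integer $R$ with $\beta^R>P^3$.

**Lemma 5.** *For every integer $A\ge1$ there is $g_0$ with the following property. If $g\ge g_0$ is a multiple of $A$ and $Q^g\nmid b$, then $T_{2\tau}(b)$ meets more than $A$ of the intervals $[ig/A,(i+1)g/A)$, $0\le i<RA$.*

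*Proof.* Let $\theta_k\in(-1/2,1/2]$ be congruent to $b\beta^k$ modulo $1$. The integer $c_k=Q\theta_{k+1}-P\theta_k$ satisfies $|c_k|\le P$ and vanishes outside $T_{2\tau}(b)$. Put $n=Rg$ and $l=g/A$. Since $\theta_0=0$,
$$\Sigma:=\sum_{k<n}c_kQ^kP^{n-1-k}=Q^n\theta_n\equiv bP^n\pmod{Q^n}.$$
Thus $|\Sigma|\le Q^n$ and $Q^g\nmid\Sigma$.

Suppose that at most $A$ intervals are met. The interval $[il,(i+1)l)$ contributes to $\Sigma$ a term $Q^{il}P^{n-(i+1)l}u_i$, where $u_i$ is an integer with $|u_i|\le P^{l+1}$. After deleting vanishing subsums, $\Sigma$ is a sum of at most $A$ such terms with no vanishing subsum. One of them has $il<g$, because $Q^g\nmid\Sigma$. Its absolute value is at least $P^{n-g}$.

Theorem E, for the primes dividing $PQ$ and $\varepsilon=1/R$, gives
$$Q^nP^{g+A}\ge c(A)\,P^{n-2g}$$
with $c(A)>0$. This is false for large $g$, since $\beta^R>P^3$. ∎

For a given $n$, write $T(b)=T_\tau(b)\cap[0,n)$ and $w(b)=|T(b)|$. We record three consequences of the definitions and of Lemma 5.

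First, at least $w(b)/2$ indices $k\in[1,n]$ satisfy $\|b\beta^k\|\ge\tau$. So there is a constant $c>0$ such that
$$\prod_{k=1}^nV(b\beta^k)\le e^{-cw(b)}\prod_{k=1}^nU(b\beta^k).\tag{4.3}$$

Second, $\|b\beta^k\|=\|b\beta^{k+1}\|/\beta$ outside $T_\tau(b)$. Hence
$$\sum_{k=1}^n\|b\beta^k\|=O(w(b)+1).\tag{4.4}$$

Third, let $Q\nmid b$ and let $A\ge 2$ be a power of two. Lemma 5 gives more than $A/2$ points of $T_\tau(b)$ in $[g/2,Rg)$, for every large power of two $g$. As $A$ is arbitrary,
$$\frac1{\log n}\min_{Q\nmid b}w(b)\longrightarrow\infty.\tag{4.5}$$

*4. Sorting the frequencies.*

Fix a power of two $A\ge4R$ with $8R^2A^{-1}\log A\le c/3$. Let $g_0\ge A$ be a power of two for which Lemma 5 holds, and let $n\ge g_0$. A *dyadic interval* is an interval $[a,a+g)$, where $g$ is a power of two and $a\ge0$ is a multiple of $g$. The *root* is the shortest dyadic interval containing $[0,n)$.

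A dyadic subinterval $[a,a+g)$ of the root, with $g\ge g_0$, is *marked* for $b$ in either of the following cases:

- $a<n<a+Rg$;
- $a+Rg\le n$, and $T(b)$ meets more than $A/2$ dyadic intervals of length $g/A$ in $[a,a+Rg)$.

There are at most $R$ intervals of the first kind for each $g$.

To count those of the second kind, let $\nu(g)$ be the number of dyadic intervals of length $g$ that meet $T(b)$. For such a marked interval, one of the $R$ dyadic intervals of length $g$ in $[a,a+Rg)$ contains more than $A/(2R)$ intervals of length $g/A$ meeting $T(b)$. At most $4RA^{-1}(\nu(g/A)-\nu(g))$ intervals of length $g$ have this property, and each serves at most $R$ marked intervals.

The sum over $g$ telescopes. So, with $w=w(b)$, the number of marked intervals is at most
$$\mathcal N=4R^2A^{-1}w\log_2A+R\log_2(4n).$$

Starting from the root, split every marked interval of length greater than $g_0$ into its two halves, and repeat with the halves. We obtain a tree with at most $2\mathcal N+1$ vertices. It is determined by the list of its marks in breadth-first order. Thus the integers $b\in[0,Q^n)$ with $w(b)=w$ fall into
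$$O(4^{\mathcal N})=O(n^{2R}e^{cw/3})\tag{4.6}$$
classes, according to their marked tree.

Fix a class $\mathcal C$, and let $B$ be the set of integers in its marked leaves. These leaves have length $g_0$, so $|B|\le g_0R(w+1)$. Let $b\ne b'$ be in $\mathcal C$, and let $k<n$ be the largest integer with $b\equiv b'\pmod{Q^k}$. We claim that $k\in B$.

Otherwise, $k$ lies in an unmarked leaf $[a,a+g)$, and then $a+Rg\le n$. The integer $z=(b-b')\beta^a$ is not divisible by $Q^g$, and
$$a+T_{2\tau}(z)\subset T_\tau(b)\cup T_\tau(b').$$
So $T_{2\tau}(z)$ meets at most $A$ of the intervals in Lemma 5, a contradiction.

*5. Summation.*

Let $X$ take the value $b\in\mathcal C$ with probability proportional to $\prod_{k=1}^nU(b\beta^k)$. The class of $X\beta^k$ modulo $1$ carries the same information as the class of $X$ modulo $Q^k$. Hence
$$\log\sum_{b\in\mathcal C}\prod_{k=1}^nU(b\beta^k)=H(X)-\sum_{k=1}^n\mathbb E\,\varphi(X\beta^k)=\sum_{k=1}^nf_X(k).$$
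By the claim, $h_X(k+1)=0$ for $k\notin B$. Together with (4.4), this gives $\sum_{k=1}^n\sigma_X(k)=O(w+1)$. Lemma 4, with $\delta$ small enough, bounds the last display by $cw/3+O(1)$.

By (4.3) and (4.6), the integers $b$ with $w(b)=w$ contribute $O(n^{2R}e^{-cw/3})$ to $Z_n^*$. By (4.5), $Z_n^*$ decays faster than every power of $n$. ∎

## 5. Proof of Theorem 3

Stationary measures exist by compactness, and it suffices to treat an ergodic one. Let $(A_t,S_t)_{t\in\mathbb Z}$ be the corresponding stationary ergodic process.

Let $\nu_t$ be the conditional law of $A_t$ given $(S_j)_{j<t}$, and let $\Omega_t$ be the event that $\nu_t$ is invariant under translation by $Q\mathbb Z_Q$. We obtain $\nu_{t+1}$ by conditioning $\nu_t$ on the class modulo $Q$ determined by $S_t$, and then applying $a\mapsto(Pa+S_t)/Q$. So $\nu_{t+1}$ is Haar measure on the event $\Omega_t$, and in particular $\Omega_t\subset\Omega_{t+1}$.

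By ergodicity, $\Omega_0$ has probability $0$ or $1$. In the second case the theorem follows. We show that the first case is impossible.

*1. Time windows with large entropy.*

For $D\ge1$ we have $A_D=\beta^DA_0+u$, where
$$u=P^{-1}\sum_{i<D}S_i\beta^{D-i}\in[0,\beta^D).$$
Given $A_0$, the possible values of $u$ differ by integers. Different strings give different values, because the digits are distinct modulo $P$. Each string has probability at most $\kappa^{-D}$. With $m=\lceil D\log\beta/\log Q\rceil$, it follows that
$$\sum_{J=0}^{m-1}H(A_D\bmod Q^{J+1}\mid A_D\bmod Q^J,\,A_0)=H(A_D\bmod Q^m\mid A_0)\ge D\log\kappa .$$
Each term on the left is at most $\log Q$. Let $D$ tend to infinity and use the hypothesis on $\kappa$. We find $c>0$ and pairs $(J_i,D_i)$ such that, with $J_i'=J_i+D_i$, we have $1\le J_i<J_i'\le J_{i+1}$ and
$$H(A_{-J_i}\bmod Q^{J_i+1}\mid A_{-J_i}\bmod Q^{J_i},\,A_{-J_i'})\ge\log(Q/Q_*)+c.\tag{5.1}$$

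*2. Conditional independence.*

For $j\ge1$, put $L_j=A_{-j}\bmod Q^j$. It is determined by $S_{-j},\dots,S_{-1}$. The digit $S_{-j}$ is drawn according to a law that depends only on $L_j$, and $L_{j-1}$ is a function of $L_j$ and $S_{-j}$. Put
$$U_i=\beta^{J_i}A_{-J_i}-\beta^{J_i'}A_{-J_i'}=P^{-1}\sum_{J_i<j\le J_i'}S_{-j}\beta^j,$$
and let $\lambda_i$ be the conditional law of $U_i$ given $L_{J_i}$ and $L_{J_i'}$. This law is carried by a coset $u_i+\mathbb Z$, and it is unchanged if we also condition on $A_{-J_i'}$. So the left side of (5.1) is the expected entropy of $\lambda_i$ modulo $Q$.

For a character $\chi$ of $\mathbb Z_Q$, put
$$\rho_i(\chi)=\Bigl|\int\chi(u-u_i)\,d\lambda_i(u)\Bigr|.$$
This is a function of $(S_j)_{j<0}$.

Let $k\le l$. Condition on $A_{-J_l'}$, on $L_{J_i}$ and $L_{J_i'}$ for $k\le i\le l$, and on all the digits $S_{-j}$ with $1\le j\le J_l'$ outside the windows $(J_i,J_i']$, $k\le i\le l$. By the Markov property, $U_k,\dots,U_l$ are then independent with laws $\lambda_k,\dots,\lambda_l$, and $A_0-U_k-\dots-U_l$ is fixed. Therefore
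$$\bigl|\mathbb E[\chi(A_0)\mid S_{-1},\dots,S_{-J_k}]\bigr|\le\mathbb E\Bigl[\prod_{i=k}^l\rho_i(\chi)\Bigm| S_{-1},\dots,S_{-J_k}\Bigr].$$
As $l\to\infty$, the product tends to $0$ unless $\rho_i(\chi)\to1$. Letting $k\to\infty$ afterwards and using martingale convergence, we get
$$\Bigl|\int\chi\,d\nu_0\Bigr|\le\mathbf 1_{\{\rho_i(\chi)\to1\}}\tag{5.2}$$
almost surely, simultaneously for the countably many characters $\chi$.

*3. The contradiction.*

Suppose that $\Omega_0$ has probability $0$. Then, almost surely, some character $\chi$ that is non-trivial on $Q\mathbb Z_Q$ satisfies $\int\chi\,d\nu_0\neq0$. By (5.2), $\rho_i(\chi)$ tends to $1$.

The order $d$ of $\chi$ divides a power of $Q$ but does not divide $Q$, so $\gcd(d,Q)\ge Q_*$. Since $\rho_i(\chi)\to1$, the measure $\lambda_i$ gives mass $1-o(1)$ to a single class modulo $d$. Its entropy modulo $Q$ is therefore at most $\log(Q/Q_*)+o(1)$, almost surely. These entropies are bounded, so Fatou's lemma contradicts (5.1). ∎
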